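\documentclass[reprint,pra,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\newcommand{\us}{\ensuremath{\mu\text{s}}}

\begin{document}
\title{Speed Limits for Microwave Control of the Hyperfine State of Ultracold $^{87}$Rb$^{133}$Cs Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how quickly microwave fields can change the nuclear spin state of a polar molecule. For a spin-3/2 nucleus with quadrupole coupling $eQq$, the minimum time to lower the spin projection from $3/2$ to $1/2$ is exactly $7h/(2\sqrt3\,|eQq|)$, however many tones and rotational levels are used. With both nuclei and all hyperfine terms of $^{87}$Rb$^{133}$Cs included, we prove that a transfer demonstrated in 86~\us\ has a minimum duration between 2.31 and 3.32~\us\ within the lowest two rotational levels. We also give a closed-form pair of pulses that performs it in 7.04~\us, with Rabi frequencies of at most 5~MHz and an error below $1.7\times10^{-4}$ in the rotating-wave approximation. The error can be reduced further without lengthening the sequence.
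\end{abstract}

\maketitle

Ultracold polar molecules combine long-lived internal states with controllable dipolar interactions, which makes them attractive for quantum simulation and quantum computation~\cite{Cornish2024,Review2026}. Their rotational states interact strongly, while their nuclear spin states store quantum information for seconds~\cite{Gregory2021}. Many applications need both, and so depend on moving molecules between hyperfine levels quickly and accurately. In a recent two-molecule gate, leakage during the hyperfine-changing pulses was the main source of error~\cite{Picard2025}.

Microwaves do not act on the nuclear spins directly. Aldegunde \emph{et al.}~\cite{Aldegunde2009} proposed changing the spins by passing through a rotationally excited level in which the nuclear quadrupole interaction mixes them, and this has been realized in several species~\cite{Ospelkaus2010,Will2016,Gregory2016,Guo2018}. In $^{87}$Rb$^{133}$Cs, Gregory \emph{et al.}~\cite{Gregory2016} connected two hyperfine levels of the rotational ground state with $\pi$ pulses at Rabi frequencies of 7.26 and 29.2~kHz, which together take 86~\us. The same pair of levels was later coupled by a Raman transition~\cite{Blackmore2020}. All of these methods resolve individual hyperfine lines. The most systematic optimization that we know of is by Hepworth \emph{et al.}~\cite{Hepworth2025}, who search for the fastest sequence of resolved square pulses. Its duration grows as $\epsilon^{-1/2}$ when the allowed error $\epsilon$ is reduced. They note that shaped pulses could do better, but that they know of no closed-form solution. To our knowledge, the shortest time permitted by the molecule itself has not been determined.

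In this letter, we derive lower bounds on the transfer time that apply to every microwave waveform, and construct sequences that reach or approach them. We first obtain exact minimum times for a spin-3/2 nucleus such as $^{87}$Rb or $^{23}$Na. We then include both nuclei of $^{87}$Rb$^{133}$Cs and fix the minimum time for the transfer of Ref.~\cite{Gregory2016} to within a factor of 1.44. Finally, we give a sequence of finite power with a proven error bound. The work is analytical, and every new number comes from evaluating the formulas below with published constants.

We use the standard Hamiltonian of a $^1\Sigma$ molecule~\cite{Aldegunde2008,Gregory2016}, with $\hbar=1$. An energy $E$ quoted in kHz or MHz means $E/2\pi$, and one quoted in $\us^{-1}$ means $E$. In a frame that removes the rotational energy,
\begin{equation}
H=H_0+V+H_{\rm mw}(t),
\label{eq:H}
\end{equation}
where $H_{\rm mw}$ acts only on the rotation and
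\begin{subequations}
\begin{align}
H_0&=c_4\,\boldsymbol I_1\cdot\boldsymbol I_2-\sum_i g_i(1-\sigma_i)\mu_{\rm N}B I_{iz},\\
V&=\sum_i\kappa_i\left[(\boldsymbol I_i\cdot\boldsymbol n)^2-\tfrac13\boldsymbol I_i^2\right]\nonumber\\
&\quad+c_3\left[\boldsymbol I_1\cdot\boldsymbol I_2-3(\boldsymbol I_1\cdot\boldsymbol n)(\boldsymbol I_2\cdot\boldsymbol n)\right]\nonumber\\
&\quad+\sum_i c_i\boldsymbol N\cdot\boldsymbol I_i-g_r\mu_{\rm N}BN_z .
\label{eq:V}
\end{align}
\end{subequations}
Here $i=1,2$ labels Rb and Cs, $\boldsymbol n$ is the molecular axis, $\boldsymbol N$ is the rotational angular momentum, and $\kappa_i=3(eQq)_i/[4I_i(2I_i-1)]$. Unless stated otherwise we make the rotating-wave approximation (RWA). Each tone then drives only its own transition $N\leftrightarrow N+1$, and only the blocks of $V$ diagonal in $N$ are kept. We define $T_{\min}$ as the infimum of the times within which a transfer between two $N=0$ levels can be made with arbitrarily small error, with no restriction on the number, polarization or strength of the tones.

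Within one rotational level, the Wigner--Eckart theorem gives
\begin{equation}
n_an_b-\frac{\delta_{ab}}3=-\frac{\{N_a,N_b\}-\frac23\delta_{ab}\boldsymbol N^2}{(2N-1)(2N+3)} .
\label{eq:WE}
\end{equation}
Thus $V=0$ in the $N=0$ state $\ket0$. For $N=1$ we use the Cartesian states $\ket x,\ket y,\ket z$ and $\ket\pm=(\ket x\pm i\ket y)/\sqrt2$, so that $\ket z$ and $\ket\pm$ have $M_N=0$ and $\pm1$. Write the first two lines of Eq.~(\ref{eq:V}) as $\sum X_{ab}n_an_b$, with $X$ symmetric and traceless. Their matrix elements between Cartesian states are the spin operators $Y_{ab}=\frac25X_{ab}$. The diagonal elements are $Y_{zz}$ in $\ket z$ and $-Y_{zz}/2$ in $\ket\pm$. The steps $\ket z\to\ket+$ and $\ket-\to\ket z$ both carry the operator
\begin{equation}
S=\sum_i\frac{\kappa_i\{I_{iz},I_{i-}\}}{5\sqrt2}-\frac{3c_3(I_{1-}I_{2z}+I_{1z}I_{2-})}{5\sqrt2},
\label{eq:S}
\end{equation}
to which the spin-rotation term adds $\mp\sum_ic_iI_{i-}/\sqrt2$, respectively.

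Our lower bounds use the argument of Mandelstam and Tamm~\cite{MT}. Let $\Pi$ be a projector on the nuclear spins that commutes with $H_0$, and let $p=\braket{\Pi}$. Because $\Pi$ also commutes with $H_{\rm mw}$, we have $\dot p=2\,{\rm Im}\braket{\Pi V(1-\Pi)}$. Hence $|\dot p|\le2\Gamma\sqrt{p(1-p)}$, where $\Gamma=\|\Pi V(1-\Pi)\|$. Going from $p=0$ to $p\ge1-\epsilon$ therefore takes a time
\begin{equation}
T\ge\frac{\arccos\sqrt\epsilon}{\Gamma},\qquad\text{so that}\qquad T_{\min}\ge\frac{\pi}{2\Gamma}.
\label{eq:bound}
\end{equation}
The usual choice, in which $1-\Pi$ projects on the initial spin state, is not tight here. We shall instead split the spin states into two classes of equal size.

Our upper bounds on $T_{\min}$ use fast pulses, as in time-optimal spin control~\cite{Khaneja2001,Aiello2015}. A pulse of area $\theta$ and Rabi frequency $\Omega$ acts on the rotation alone, up to an error of at most $\|H_0+V\|\theta/\Omega$. Pulses with $\pi$ and $\sigma^\pm$ polarizations and adjustable phases generate SU(4) on the four rotational states with $N\le1$. Any unitary $U_j$ on these states can thus be applied, up to a global phase, in an arbitrarily short time. By the Lie product formula, rapid cycling then approximates evolution under the average Hamiltonian~\cite{Haeberlen1968}
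\begin{equation}
\bar H=\sum_jp_jU_j^\dagger(H_0+V)U_j+H_{\rm aux}
\label{eq:avg}
\end{equation}
to any accuracy, with arbitrarily little extra time. The weights $p_j\ge0$ sum to one, and $H_{\rm aux}$ is any Hermitian operator on the rotation. This limit describes Rabi frequencies well above the hyperfine couplings and well below the rotational splitting $2B_v$. In RbCs these scales are 0.1 and 980~MHz.

Consider first one nucleus with $I=3/2$, keeping only its Zeeman and quadrupole interactions, so that $\kappa=eQq/4$. We show that, at every magnetic field and with all rotational levels available,
\begin{subequations}
\label{eq:exact}
\begin{align}
T_{\min}(\tfrac32\to\tfrac12)&=\frac{7\pi}{\sqrt3\,|eQq|},\label{eq:T1}\\
T_{\min}(\tfrac32\to-\tfrac12)&=\frac{5\pi}{\sqrt3\,|eQq|}.\label{eq:T2}
\end{align}
\end{subequations}
If only $N\le1$ is used, the first time becomes $10\pi/(\sqrt6\,|eQq|)$ and the second is unchanged. For the $^{87}$Rb coupling in RbCs, $eQq=-809.29$~kHz, Eqs.~(\ref{eq:exact}) give 2.50 and 1.78~\us, and the restricted time is 2.52~\us. A double spin flip is therefore faster than a single one, and all higher rotational levels together gain only 1\%.

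For Eq.~(\ref{eq:T1}), let $\Pi$ project on the spin projections $m=1/2$ and $-3/2$. The quadrupole interaction does not connect $m$ to $-m$, so
\begin{equation}
\Pi V(1-\Pi)=\sqrt3\,\kappa\,n_zn_+\left(\ket{\tfrac12}\!\bra{\tfrac32}-\ket{-\tfrac32}\!\bra{-\tfrac12}\right),
\end{equation}
with $n_+=n_x+in_y$. The spin factor has unit norm. From Eq.~(\ref{eq:WE}), $n_zn_+$ takes $\ket{N,M}$ to $\ket{N,M+1}$ with an amplitude of magnitude
\begin{equation}
\frac{|2M+1|\sqrt{(N+\frac12)^2-(M+\frac12)^2}}{4(N+\frac12)^2-4}.
\end{equation}
The maximum is $\sqrt2/5$ for $N=1$ and $2/7$ for $N=2$. The numerator never exceeds $(N+\frac12)^2$, so for $N\ge3$ the amplitude is at most $49/180<2/7$. Thus $\Gamma=\sqrt3\,|eQq|/14$, or $\sqrt6\,|eQq|/20$ for $N\le1$.

For Eq.~(\ref{eq:T2}), let $\Pi$ project on $m<0$. Then
\begin{equation}
\Pi V(1-\Pi)=\tfrac{\sqrt3}2\kappa\,n_+^2\left(\ket{-\tfrac12}\!\bra{\tfrac32}+\ket{-\tfrac32}\!\bra{\tfrac12}\right).
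\end{equation}
The amplitude of $n_+^2$ from $M=k-1$ to $k+1$ has magnitude
\begin{equation}
\frac{2\sqrt{(N^2-k^2)[(N+1)^2-k^2]}}{4N(N+1)-3}\le\frac45,
\end{equation}
with equality for $N=1$, $k=0$. Thus $\Gamma=\sqrt3\,|eQq|/10$. Equation~(\ref{eq:bound}) now shows that none of the stated times can be improved.

Each time is also attained. The states $\ket{z;\frac32}$ and $\ket{+;\frac12}$ are the only $N=1$ states with total projection $M_F=3/2$, and their coupling is $\sqrt6\,|eQq|/20$. We excite the first with a fast pulse and cancel their detuning with $H_{\rm aux}$. After a time $\pi/2\Gamma$ the molecule is in the second, and a fast pulse returns it to $N=0$. For the double flip we use $\ket{-;\frac32}$ and $\ket{+;-\frac12}$ in the same way, and remove their coupling to $\ket{z;\frac12}$ by averaging over a sign change of $\ket z$.

For Eq.~(\ref{eq:T1}) we use $\ket{2,1;\frac32}$ and $\ket{2,2;\frac12}$, which are the only $N=2$ states with $M_F=5/2$ and have coupling $\sqrt3\,|eQq|/14$. Two fast pulses connect either state to $N=0$. Pairs of $\pi$-polarized pulses between $\ket{2,1}$ and $\ket{1,1}$ give $\ket{2,1}$ any desired phase and leave $\ket{2,2}$ untouched, so they can cancel the detuning. This completes the derivation of Eqs.~(\ref{eq:exact}).

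Two extensions follow at once. First, Eq.~(\ref{eq:bound}) does not need the RWA. Since $|n_zn_+|\le1/2$ and $|n_+^2|\le1$, no field that acts only on the rotation can make either transfer in less than $4\pi/(\sqrt3\,|eQq|)$, which is 1.43~\us\ for Rb in RbCs. Second, for a single nucleus with any $I\ge1$ and $N\le1$,
\begin{equation}
\sqrt{\frac{2I-1}{2I+3}}\le\frac{3|eQq|}{10\pi\sqrt I}\,T_{\min}(I\to I-1)\le1 .
\end{equation}
The upper bound uses the closed pair $\ket{z;I}$, $\ket{+;I-1}$, whose coupling is $\gamma=3|eQq|/(20\sqrt I)$. For the lower bound, take $\Pi=1-\ket I\!\bra I$. The norm is reached on $\ket{-;I}$, which couples to $\ket{z;I-1}$ with strength $\gamma$ and to $\ket{+;I-2}$ with strength $2\gamma/\sqrt{2I-1}$.

We now restore every term of Eq.~(\ref{eq:H}) and treat $^{87}$Rb$^{133}$Cs with $N\le1$ at $B=181.5$~G. We take the constants from Table~II of Ref.~\cite{Gregory2016}. In kHz, $(eQq)_1=-809.29$, $(eQq)_2=59.98$, $c_1=0.0294$, $c_2=0.1968$, $c_3=0.1924$ and $c_4=19.019$. The shielded nuclear $g$-factors are 1.8295 and 0.7331, and $g_r=0.0062$. The initial spin state is $\ket s=\ket{m_1=\frac32,m_2=\frac72}$, which defines our zero of energy. In the basis $\ket{\frac12,\frac72},\ket{\frac32,\frac52}$, and in kHz,
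\begin{subequations}
\label{eq:blocks}
\begin{align}
H_0&=\begin{pmatrix}186.545&43.578\\43.578&72.896\end{pmatrix},\\
Y_{zz}&=\begin{pmatrix}86.658&0.176\\0.176&-80.649\end{pmatrix},\\
S\ket s&=(-99.612,\;4.485)^{\sf T},
\end{align}
\end{subequations}
while $\braket{s|Y_{zz}|s}=-75.739$~kHz. The eigenstates of this block of $H_0$ are $\ket{e_1}=(0.9470,0.3213)^{\sf T}$ at 201.33~kHz and $\ket{e_0}=(-0.3213,0.9470)^{\sf T}$ at 58.11~kHz. The transfer of Ref.~\cite{Gregory2016} is $\ket{0;s}\to\ket{0;e_1}$. For this transfer we find
\begin{equation}
2.31~\us\le T_{\min}\le3.32~\us .
\label{eq:bracket}
\end{equation}

For the lower bound, let $\Pi$ project on even values of $m_1+m_2$. This projector commutes with $H_0$, including the large $c_4$ term. The rank-two part of $V$ that changes the parity of $m_1+m_2$ is $(\ket+S+\ket-S^\dagger)\bra z+{\rm H.c.}$, and its norm is $\|S^\dagger S+SS^\dagger\|^{1/2}$. We bound the terms of Eq.~(\ref{eq:S}) separately. The Rb quadrupole term gives $\frac25|\kappa_1|\sqrt{3/2}<99.12$~kHz, and the Cs term gives $\frac25|\kappa_2|\sqrt{111/2}<6.39$~kHz. The tensor term gives at most $\frac35c_3(2\cdot\frac72+\frac32\cdot4)<1.51$~kHz. Spin-rotation adds at most $\sum_ic_i(I_i+1)<0.96$~kHz. Hence $\Gamma<108$~kHz and $T_{\min}>2.31$~\us. The same bound holds at any magnetic field, for any two $N=0$ levels whose values of $M_F$ differ by an odd number.

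\begin{table}[b]
\caption{\label{tab:routes}Parameters of Eq.~(\ref{eq:three}), in kHz, for three choices of rotational states. The weights $p$ give complete transfer in 3.315~\us.}
\begin{ruledtabular}
\begin{tabular}{ccrrrrrr}
 &$(r_0,r_1)$&$\Delta$&$G_1$&$G_0$&$L$&$\omega$&$p$\\
\hline
A&$(z,+)$&$-242.15$&93.04&35.92&25.33&76.87&0.1472\\
B&$(-,z)$&$-232.83$&92.74&36.59&$-50.77$&276.20&0.6359\\
C&$(+,0)$&$-163.59$&0&0&0&143.22&0.2169
\end{tabular}
\end{ruledtabular}
\end{table}

For the upper bound, we must also keep population out of $\ket{e_0}$, which lies only 143~kHz from the target. We choose two rotational states $r_0,r_1$ and use the basis $-\ket{r_0;s}$, $\ket{r_1;e_1}$, $\ket{r_1;e_0}$. Up to a constant, $H_0+V$ has the block
\begin{equation}
\begin{pmatrix}\Delta&G_1&-G_0\\G_1&0&L\\-G_0&L&-\omega\end{pmatrix}.
\label{eq:three}
\end{equation}
Table~\ref{tab:routes} lists its entries for three choices, obtained from Eqs.~(\ref{eq:blocks}) and the last line of Eq.~(\ref{eq:V}). Blocks A and C are closed because $M_F$ is conserved. Block B couples only to further states with rotational factor $\ket+$, so it becomes closed on averaging over a sign change of $\ket+$. Block A is the whole $N=1$, $M_F=5$ manifold. With its constant of 166.41~kHz restored, its eigenvalues are $-116.0$, 96.7 and 199.5~kHz, which reproduce the three calculated lines of Ref.~\cite{Gregory2016} to within 0.2~kHz.

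Equation~(\ref{eq:avg}) allows any weighted mean of these blocks, with $\Delta$ adjusted freely by $H_{\rm aux}$. We use this freedom to impose a mirror symmetry, as in perfect state transfer along spin chains~\cite{Christandl2004}:
\begin{equation}
\Delta=0,\qquad L=-G_0,\qquad\omega=3G_1 .
\end{equation}
The last two conditions read $61.25p_{\rm A}=14.18p_{\rm B}$ and $143.22p_{\rm C}=202.25p_{\rm A}+2.02p_{\rm B}$. Their normalized solution is positive and is given in Table~\ref{tab:routes}. It yields $G_1=72.67$~kHz and $G_0=28.56$~kHz. The antisymmetric combination of the first two basis states is now an eigenstate with energy $-G_1$. The other two eigenvalues are $-G_1\pm\Lambda$, where
\begin{equation}
\Lambda=\sqrt{4G_1^2+2G_0^2}=150.85~\text{kHz}.
\end{equation}
After a time $\pi/\Lambda=3.315$~\us, the symmetric combination has changed sign relative to the antisymmetric one. The first two basis states are then exchanged exactly, and a fast pulse returns the molecule to $\ket{0;e_1}$. This establishes Eq.~(\ref{eq:bracket}).

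This construction needs many fast pulses. We next show that two pulses of finite power are enough to come within about a factor of three of the lower bound. The first is $\pi$-polarized and shaped, and prepares $\ket{+;e_1}$, a superposition of all three eigenstates of block A. The second is a square $\sigma^+$ pulse that returns this state to $N=0$.

A $\pi$-polarized field couples $\ket{0;s}$ only to $\ket{z;s}$, so the first pulse acts in a closed four-state system. Let $\tan\beta=G_0/G_1$ for block A, which gives $\beta=21.108^\circ$. We replace $e_1,e_0$ by $e_1\cos\beta-e_0\sin\beta$ and $e_1\sin\beta+e_0\cos\beta$. With the carrier resonant with the diagonal energy of the last state, the $N=0$ amplitude $a$ and the $N=1$ amplitudes $\boldsymbol v=(v_1,v_2,v_3)^{\sf T}$ obey
\begin{subequations}
\label{eq:dyn}
\begin{gather}
i\dot a=\tfrac12\Omega_1^*v_1,\qquad i\dot{\boldsymbol v}=K\boldsymbol v+(w,0,0)^{\sf T},\\
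w=\tfrac12\Omega_1a,\qquad K=\begin{pmatrix}\Delta'&g&0\\g&\delta&J\\0&J&0\end{pmatrix}.
\end{gather}
\end{subequations}
Here $\Omega_1(t)$ is the complex Rabi frequency. In $\us^{-1}$, $\Delta'=-1.20811$, $g=0.62664$, $\delta=0.14379$ and $J=0.28014$. The target is $\boldsymbol v_*=(0,\cos\beta,\sin\beta)^{\sf T}$.

We solve Eqs.~(\ref{eq:dyn}) by choosing the trajectory and deducing the field. This idea is used in flatness-based control~\cite{Fliess1995} and in single-photon shaping~\cite{Vasilev2010}, and is related to derivative-based leakage suppression~\cite{Motzoi2009}. Any smooth $v_3(t)$ fixes
\begin{subequations}
\label{eq:flat}
\begin{align}
v_2&=i\dot v_3/J,\\
v_1&=(i\dot v_2-\delta v_2-Jv_3)/g,\\
w&=i\dot v_1-\Delta'v_1-gv_2 .
\end{align}
\end{subequations}
Provided that $D=1-\|\boldsymbol v\|^2$ is positive, we set
\begin{equation}
\Omega_1=\frac{2w}{\sqrt D}\,e^{-i\varphi},\qquad\varphi(t)=-\int_0^t\frac{{\rm Re}(w^*v_1)}{D}\,dt' .
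\label{eq:pulse}
\end{equation}
Then $a=\sqrt D\,e^{i\varphi}$ and $\boldsymbol v$ solve Eqs.~(\ref{eq:dyn}) exactly. Indeed, the equation for $a$ is equivalent to $a^*\dot a=-iw^*v_1$. Its real part, $\dot D=2\,{\rm Im}(w^*v_1)$, follows from the equation for $\boldsymbol v$, and its imaginary part is the definition of $\varphi$.

We choose $T=7$~\us, put $x=1-t/T$, and take $v_3=(1-x)^3P(x)$. The cubic $P$ is defined by requiring that $v_3$ agree through order $x^3$ with the third component of the free evolution $e^{iKTx}\boldsymbol v_*$. This gives
\begin{align}
P(x)={}&0.3601+(1.0804+1.8294i)x\nonumber\\
&+(0.5476+5.4883i)x^2\nonumber\\
&+(-1.2381+3.3961i)x^3 .
\label{eq:P}
\end{align}
The triple zero ensures $\boldsymbol v=0$ at $t=0$. The matching ensures $\boldsymbol v=\boldsymbol v_*$ and $w=0$ at $t=T$, together with $D=O(x^3)$.

\begin{table*}
\caption{\label{tab:bern}Coefficients of the trajectory in the Bernstein basis $b^6_j(x)$. They follow from Eqs.~(\ref{eq:flat}) and (\ref{eq:P}), using $d/dt=-T^{-1}d/dx$. If a polynomial has coefficients $f_j$, its $x$ derivative has coefficients $(6-j)(f_{j+1}-f_j)+j(f_j-f_{j-1})$.}
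\begin{ruledtabular}
\begin{tabular}{ccccc}
$j$&$v_3$&$v_2$&$v_1$&$w$ ($\us^{-1}$)\\
\hline
0&$0.3601$&$0.9329$&0&0\\
1&$0.3601+0.3049i$&$0.9329+0.2742i$&$0.6820i$&$-0.2954+0.7752i$\\
2&$0.2526+0.6098i$&$0.1598+0.5484i$&$-0.1723+0.9505i$&$-0.4727+0.8271i$\\
3&$0.0375+0.5357i$&$-0.9329+0.3864i$&$-0.1254+0.5284i$&$-0.1329+0.3510i$\\
4&0&$-1.0927+0.0765i$&$-0.0668-0.3701i$&$-0.1595-0.5227i$\\
5&0&0&$-0.0872-1.2455i$&$-0.5527-1.5026i$\\
6&0&0&0&$1.0676-0.0747i$
\end{tabular}
\end{ruledtabular}
\end{table*}

It remains to prove that $D>0$ for $t<T$. We use the Bernstein polynomials $b^n_j(x)=\binom njx^j(1-x)^{n-j}$, which are nonnegative on $[0,1]$ and sum to one. Table~\ref{tab:bern} gives the coefficients $\boldsymbol v^{(j)}$ and $w^{(j)}$ of the trajectory. Multiplying out gives $D=\sum_kD_kb^{12}_k$, with
\begin{equation}
D_k=1-\binom{12}k^{-1}\sum_{j+l=k}\binom6j\binom6l\,\boldsymbol v^{(j)\dagger}\boldsymbol v^{(l)} .
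\end{equation}
The first three coefficients vanish exactly because $D=O(x^3)$. The others are
\begin{align}
D_3,\dots,D_{12}={}&0.154,\ 0.401,\ 0.585,\ 0.603,\ 0.613,\nonumber\\
&0.704,\ 0.618,\ 0.150,\ 1,\ 1 .
\end{align}
All exceed 0.149, so $D>0$ for $0<x\le1$. Bounding $D$ below by $0.149\sum_{k\ge3}b_k^{12}$, and above by $D_3b_3^{12}+\sum_{k\ge4}b_k^{12}$, we obtain
\begin{equation}
32x^3(1-x)^9\le D\le33.9x^3+495x^4,
\label{eq:D}
\end{equation}
and $D>0.0164$ for $x\ge0.1$. In $\us^{-1}$, the table gives $|w|\le1.61$. Since $w^{(0)}=0$ and $b^6_j=(6x/j)b^5_{j-1}$, it also gives $|w|\le5x$.

We stop the first pulse slightly early, at $t=T-u$, and immediately apply the $\sigma^+$ pulse. This has Rabi frequency $\Omega_2\ge5$~MHz and duration $\tau=\pi/\Omega_2$, and is resonant with the difference between the diagonal energies of $\ket{+;e_1}$ and $\ket{0;e_1}$. We choose $u=2/\Omega_2$, so that the spin flip finishes during the second pulse. The first pulse then ends at $x_0=u/T\le0.0091$, and the bounds above show that its amplitude stays below $\Omega_2$. In $\us^{-1}$, $|\Omega_1|\le25.2$ for $x\ge0.1$, and $|\Omega_1|\le10[32x_0(1-x_0)^9]^{-1/2}<3.5\sqrt{\Omega_2}$ for $x_0\le x\le0.1$.

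To bound the error, we propagate the target backward through the second pulse. The relevant closed space consists of block A together with $\ket{0;e_1}$ and $\ket{0;e_0}$. Its Hamiltonian is $H_2+W$, where $H_2=\frac12\Omega_2(\ket+\!\bra0+{\rm H.c.})$. The operator $W$ equals Eq.~(\ref{eq:three}) on block A, and has energies 0 and $-143.22$~kHz on the two $N=0$ states. Writing $\ket\zeta=-\ket{z;s}$, we have
\begin{equation}
W\ket{0;e_1}=0,\quad W\ket{+;e_1}=\ket\eta\equiv G_1\ket\zeta+L\ket{+;e_0}.
\end{equation}
The eigenvalues quoted above give $\|W\|<1.78~\us^{-1}$, and $\|\eta\|<0.606~\us^{-1}$. Duhamel's formula gives
\begin{align}
-ie^{i(H_2+W)\tau}\ket{0;e_1}={}&\ket{+;e_1}+\frac{2iG_1}{\Omega_2}\ket\zeta+\frac{i\pi L}{2\Omega_2}\ket{+;e_0}\nonumber\\
&-\frac L{\Omega_2}\ket{0;e_0}+\ket{R_2},
\label{eq:back}
\end{align}
with the remainder bounded by
\begin{align}
\|R_2\|&\le\|W\|\|\eta\|\int_0^\tau(\tau-t)\sin\frac{\Omega_2t}2\,dt\nonumber\\
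&=(2\pi-4)\|W\|\|\eta\|/\Omega_2^2 .
\end{align}

We compare this with the state delivered by the first pulse. Integrating Eqs.~(\ref{eq:dyn}) backward from $\boldsymbol v_*$ shows that, up to a phase, its $N=1$ part is
\begin{equation}
\ket{+;e_1}+iu\ket\eta+\ket{R_1}.
\label{eq:fwd}
\end{equation}
Here $\|R_1\|\le\frac12\|W\|\|\eta\|u^2+\int_{T-u}^T|w|\,dt$, and the integral is at most $5u^2/(2T)$ with times in \us. The $\ket\zeta$ terms of Eqs.~(\ref{eq:back}) and (\ref{eq:fwd}) agree because $u=2/\Omega_2$. The other first-order terms differ by a vector of norm $(L/\Omega_2)\sqrt{1+(2-\pi/2)^2}$. The population $D(x_0)$ left in $\ket{0;s}$ is orthogonal to all of these states and is bounded by Eq.~(\ref{eq:D}). Finally, the error $1-|\braket{\phi|\psi}|^2$ between normalized states is at most $\|\phi-\psi\|^2$. Collecting terms, with $\Omega_2$ in $\us^{-1}$,
\begin{equation}
\epsilon\le\left(\frac{0.174}{\Omega_2}+\frac{6.1}{\Omega_2^2}\right)^2+\frac{0.9}{\Omega_2^3}.
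\label{eq:error}
\end{equation}
The total duration is $T+(\pi-2)/\Omega_2$. At 5~MHz it is 7.04~\us, and $\epsilon<1.7\times10^{-4}$. At 10~MHz it is 7.02~\us, and $\epsilon<2.3\times10^{-5}$.

This sequence is twelve times shorter than the one demonstrated in Ref.~\cite{Gregory2016}. For a comparison at similar accuracy we use the estimate of Ref.~\cite{Hepworth2025} for a resolved square pulse, $t_\pi=\frac\pi2(\sum_kd_k^2/\Delta_k^2)^{1/2}\epsilon^{-1/2}$, where $d_k$ and $\Delta_k$ are the relative amplitudes and detunings of the unwanted lines. With perfect polarization and the eigenvectors of block A, the best two-pulse route through $M_F=5$ takes about $3\epsilon^{-1/2}$~\us. An error of $10^{-4}$ per pulse then requires about 300~\us. Our sequence avoids this cost because it excites all three lines and lets them interfere. Free hyperfine evolution has previously been proposed for polarizing nuclei from rotating molecules~\cite{Rakitzis2005}, and microwave dressing for bringing quadrupole-coupled levels into resonance~\cite{Tscherbul2023}.

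Equation~(\ref{eq:error}) assumes the RWA, pure polarizations and accurately known constants. We estimate that counter-rotating terms and coupling to $N=2$ add errors of order $(\Omega_2/2B_v)^2$, or $3\times10^{-5}$ at 5~MHz, but we have not bounded them. Any perturbation $\delta H$ changes the final state by at most $\int\|\delta H\|\,dt$ in norm, which is 0.013 for a static error of 0.3~kHz. We have not optimized the pulses for robustness, and an experiment would need to calibrate the fields and refine the constants. Suitable $\pi$ and $\sigma^+$ fields with Rabi frequencies of several MHz are already used for collisional shielding~\cite{Bigagli2024}.

In summary, we have found the exact minimum times in which microwaves can lower a spin-3/2 nuclear projection by one or two units from its stretched value. For the full hyperfine Hamiltonian of $^{87}$Rb$^{133}$Cs with $N\le1$, the minimum time for the transfer of Ref.~\cite{Gregory2016} lies between 2.31 and 3.32~\us, and its exact value remains open. Two pulses given in closed form perform this transfer in about 7~\us, with an error that falls as the power is raised and the duration stays essentially fixed. Hyperfine-changing operations on this time scale would benefit molecular quantum memories and entangling gates, in which resolved pulses are at present a leading source of error.

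\end{document}
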